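# Uniqueness holds in the one-dimensional Hughes model if and only if the cost is affine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the uniqueness problem for entropy solutions of Hughes' evacuation model in a corridor, for convex costs and bounded data. For affine costs we prove uniqueness and stability for all data, by comparing an arbitrary entropy solution with a follow-the-leader particle system. The comparison also gives a convergence rate for the particles. For every non-affine convex cost we construct a datum with a continuum of global entropy solutions. For unbounded costs, including Hughes' original one, the datum can be taken in $C_c^\infty$, with all the solutions of bounded variation.

## 1. Introduction

### The model

Hughes' model [13] describes a crowd leaving the corridor $(-1,1)$. Each pedestrian walks towards the exit that is currently cheaper to reach. The density $\rho$ and the *turning curve* $\xi$ satisfy

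$$\rho_t+\big(\operatorname{sgn}(x-\xi(t))\,f(\rho)\big)_x=0,\qquad f(\rho)=\rho v(\rho),\tag{1.1}$$

$$\int_{-1}^{\xi(t)}c(\rho(t,x))\,dx=\int_{\xi(t)}^{1}c(\rho(t,x))\,dx.\tag{1.2}$$

We make the standard assumptions:

* $v\in C^2([0,1])$, $v(1)=0$, and $f''<0$. Thus $v$ is decreasing, and positive on $[0,1)$.
* $c\in C^2([0,1))$, $c(0)=1$, $c'\ge0$, and $c''\ge0$.

The classical choice is $v=1-\rho$ and $c=1/v$.

We use the definition of solution in [1, 4, 6], which goes back to [12]. A *datum* is a measurable $\bar\rho:\mathbb R\to[0,1]$ vanishing outside $(-1,1)$. An *entropy solution* consists of $\rho\in C([0,\infty);L^1(\mathbb R))$, with $0\le\rho\le1$ and $\rho(0)=\bar\rho$, and a Lipschitz curve $\xi:[0,\infty)\to(-1,1)$. They must satisfy (1.2) and, with $s=\operatorname{sgn}(x-\xi(t))$,

$$\iint\Big(|\rho-k|\psi_t+s\operatorname{sgn}(\rho-k)(f(\rho)-f(k))\psi_x\Big)+2f(k)\int\psi(t,\xi(t))\,dt\ge0\tag{1.3}$$

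for all $k\in[0,1]$ and $0\le\psi\in C_c^\infty((0,\infty)\times\mathbb R)$. A solution is *BV-regular* if the total variation of $\rho(t)$ is bounded on bounded time intervals.

### Previous results

A regularized model was shown to be well posed in [10]. For (1.1)–(1.2), Riemann-type problems were solved in [2, 12]. Existence for data such that nobody crosses the turning curve was proved in [3, 9].

For affine costs $c=1+\alpha\rho$, existence for every datum is due to Andreianov, Rosini and Stivaletta [6] and, under assumptions that include ours, to Andreianov and Girard [5]. Storbugt [16] proved existence for general costs with a weaker notion of solution.

The density is known to be unique when $\xi$ is prescribed [5, 12]. For the coupled problem, uniqueness is known among even solutions [3]. Beyond that, the best result I know is due to Andreianov, Fagioli, Rosini and Stivaletta [4]. It requires an affine cost and BV data, and gives uniqueness only among *well-separated* solutions, meaning those with $\rho(t,\xi(t)\pm)=0$. This excludes changes of direction, which are the distinctive feature of the model. General uniqueness and $L^1$ stability are left open in [4]; see also the survey [1].

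### New results

Write $F(t,x)=\int_{-\infty}^x\rho(t,y)\,dy$.

**Theorem 1.** *Let $(\rho,\xi)$ and $(\tilde\rho,\tilde\xi)$ be entropy solutions with costs $1+\alpha\rho$ and $1+\tilde\alpha\rho$, where $\alpha,\tilde\alpha\ge0$. Put $\delta_0=\|F(0)-\tilde F(0)\|_\infty+2|\alpha-\tilde\alpha|$. For all $t>0$:*

1. *$\|F(t)-\tilde F(t)\|_\infty\le\delta_0$. In particular, the entropy solution is unique.*
2. *$|\xi(t)-\tilde\xi(t)|\le C\delta_0$ and $\|\rho(t)-\tilde\rho(t)\|_{L^1(-1,1)}\le C\sqrt{(1+1/t)\,\delta_0}$, where $C$ depends only on $v$ and $\max(\alpha,\tilde\alpha)$.*
3. *The distribution function $G$ of the follow-the-leader system (2.2), with particles of mass $\ell$, satisfies*
$$\|G(t)-F(t)\|_\infty\le\tfrac{1+\alpha}{2}\,\ell+2\sqrt{\operatorname{Lip}(v)\,\ell\,t}.$$

**Theorem 2.** *Let $0<a<1$, and suppose that $c$ is not affine on $[0,a]$. Then some datum with $0\le\bar\rho\le a$ has a continuum of entropy solutions.*

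Thus uniqueness holds for all data exactly when $c$ is affine. For the classical model it fails at arbitrarily small densities.

The datum in Theorem 2 has infinite variation. The next theorem shows that smoothness does not restore uniqueness. Write $g[r,b]=(g(b)-g(r))/(b-r)$, with $g[b,b]=g'(b)$, and set
$$S_b(r)=\frac{f(r)+f(b)}{b-r}.$$

**Theorem 3.** *Suppose that there are $0<r<b<a<1$ with*

$$\big(f'(r)-f[r,a]\big)\big(c[r,a]-c'(r)\big)>\big(S_b(r)+f'(r)\big)\Big(\frac{c(r)+c(b)}{b-r}+c'(r)\Big).\tag{1.4}$$

*Then some datum $\bar\rho\in C_c^\infty(-1,1)$ with $0\le\bar\rho\le a$ has a continuum of BV-regular entropy solutions.*

Condition (1.4) holds for every unbounded cost: fix $r,b$ and let $a\to1$. For the classical model with $b=2/3$, the ratio of its two sides tends to $3a^2/(28(1-a))$ as $r\to0$, so $a=0.92$ suffices.

We do not settle uniqueness for nonlinear costs in the narrower class of BV data of low density.

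### Method

We use the idea of Di Francesco and Rosini [11]: label individuals by cumulative mass, and regard follow-the-leader dynamics as the conservation law written in these labels. For affine costs, the turning rule is compatible with the ordering of labels. This allows a comparison with the particle system across the turning curve, using the doubling of variables of Crandall and Lions [7].

For non-affine costs we follow the last pedestrian who has turned, and construct an expanding return map for that pedestrian's label. Obtaining non-uniqueness from an unstable self-similar regime is in the spirit of Jia and Šverák [14].

We use standard facts about scalar conservation laws [8]: comparison, $L^1$ contraction, finite propagation speed, backward characteristics and Oleinik's estimate. *Right-going* and *left-going* solutions are Kruzhkov solutions with flux $f$ and $-f$, respectively.

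## 2. Affine costs

Let $(\rho,\xi)$ be an entropy solution with cost $1+\alpha\rho$. Taking $k=0,1$ in (1.3) gives (1.1). Hence $F$ is Lipschitz, with $F_x=\rho$ and $F_t=-sf(\rho)$, and the support of $\rho$ spreads with speed at most $v(0)$.

The continuous function
$$B(t,x)=2x+\alpha\big(2F(t,x)-F(t,-1)-F(t,1)\big)$$
satisfies $B_x\ge2$ and vanishes at $x=\xi(t)$. Therefore $s=\operatorname{sgn}B$.

**Lemma 2.1.** *Let $\varphi\in C^1$, and let $F-\varphi$ have a local minimum at a point $P$ with $t>0$. Then $k=\varphi_x(P)\in[0,1]$, and*

$$\varphi_t(P)+\sigma f(k)\ge0\tag{2.1}$$

*holds with $\sigma=1$. If $B(P)<0$, it also holds with $\sigma=-1$.*

*Proof.* We have $k\in[0,1]$ because $0\le F_x\le1$. In both cases $s\le\sigma$ near $P$. We may assume that the minimum is strict and equal to zero. Put $\tau=\varphi_t(P)$.

For small $\eta>0$, let $\psi=(\varphi-F+\eta)_+$ near $P$, extended by zero. This Lipschitz function is admissible in (1.3), by mollification. The open set $\Omega=\{\psi>0\}$ shrinks to $P$ as $\eta\to0$. Uniformly on $\Omega$,
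$$\psi_t=\tau+sf(\rho)+o(1),\qquad\psi_x=k-\rho+o(1).$$
The first integrand in (1.3) is therefore $|\rho-k|(\tau+sf(k))+o(1)$ on $\Omega$. Moreover,
$$2\int\psi(t,\xi)\,dt=\iint(\sigma-s)\psi_x\le\iint_\Omega(\sigma-s)|\rho-k|+o(|\Omega|).$$
Consequently,
$$0\le(\tau+\sigma f(k))\iint_\Omega|\rho-k|+o(|\Omega|).$$

If (2.1) fails, then $\iint_\Omega|\rho-k|=o(|\Omega|)$. This gives
$$0=\iint\psi_t\le\big(\tau+\sigma f(k)+o(1)\big)|\Omega|<0,$$
a contradiction. ∎

### The particle system

Given a datum of mass $M\in(0,2]$, put $\ell=M/N$. Choose $x_1(0)<\dots<x_N(0)$ with $F(0,x_i(0))=(i-\frac12)\ell$. Let $n^-=\#\{j:x_j\le-1\}$ and $n^+=\#\{j:x_j\ge1\}$, and set
$$b_i=2x_i+\alpha\ell\,(2i-1-N-n^-+n^+).$$
With $x_0=-\infty$ and $x_{N+1}=+\infty$, the particles obey

$$\dot x_i=\begin{cases}-v\big(\ell/(x_i-x_{i-1})\big)&\text{if }b_i<0,\\ \phantom{-}v\big(\ell/(x_{i+1}-x_i)\big)&\text{if }b_i\ge0.\end{cases}\tag{2.2}$$

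As in the scheme of [6], directions change only when a particle exits. Indeed, between exits each $b_i$ moves away from zero. Exited particles keep their outward direction, so there are at most $N$ exit times. Since $v(1)=0$, no gap falls below $\ell$. Thus (2.2) has a global solution, which is $C^1$ between exit times.

Put $G(t,x)=\ell\,\#\{i:x_i(t)\le x\}$. Initially, $G$ is within $\ell/2$ of the distribution function of its datum.

**Proposition 2.2.** *Let $F$ come from an entropy solution with slope $\alpha$. Let $G$ come from (2.2), with slope $\tilde\alpha$ and any datum. Then*
$$\|G(t)-F(t)\|_\infty\le\|G(0)-F(0)\|_\infty+\tfrac12\tilde\alpha\ell+2|\alpha-\tilde\alpha|+2\sqrt{\operatorname{Lip}(v)\,\ell t}.$$

*Proof.* Fix $\delta>\frac12\tilde\alpha\ell+2|\alpha-\tilde\alpha|$ and $\varepsilon>0$. Set
$$d(t)=\sup_x(G-F)(t,x),\qquad W(t)=\max_{x,y}\Big\{G(t,x)-F(t,y)-\frac{(x-y-\delta)^2}{2\varepsilon}\Big\}.$$
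The maximum exists because $G(t)$ is upper semicontinuous and $G(t),F(t)$ are constant near $\pm\infty$. Since particle speeds are bounded and $F$ is Lipschitz, $W$ is continuous. From $0\le F_x\le1$ we get
$$d\le W\le d+\delta+\varepsilon/2.$$

We claim that $W(t)\le W(0)+\gamma t$, where $\gamma=2\operatorname{Lip}(v)\ell/\varepsilon$. If not, then $W(t_2)-W(t_1)>\gamma'(t_2-t_1)$ for some $\gamma'>\gamma$ and some interval $(t_1,t_2)$ without exit times. Put $\omega(t)=\gamma't+\eta/(t_2-t)$. For small $\eta>0$, the function $W-\omega$ has an interior maximum at some $t_0$, and $\omega'(t_0)>\gamma$.

Let $(x,y)$ attain $W(t_0)$, and put $p=(x-y-\delta)/\varepsilon$. Let $X(t)$ be the particle trajectory through $(t_0,x)$ if there is one, and let $X\equiv x$ otherwise. Then $G(t,X(t))$ is constant near $t_0$. Apply Lemma 2.1 at $(t_0,y)$ to
$$\varphi(t,y')=-\frac{(X(t)-y'-\delta)^2}{2\varepsilon}-\omega(t).$$
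It gives $p\in[0,1]$ and

$$\gamma<p\big(\sigma v(p)-\dot X(t_0)\big).\tag{2.3}$$

In particular $p>0$. We now omit $t_0$. Maximality in $x$ gives

$$G(x+h)-G(x)\le ph+\frac{h^2}{2\varepsilon}\qquad(h\in\mathbb R).\tag{2.4}$$

Since $p>0$, this forces $x=x_i$ for some $i$.

*Case 1: particle $i$ walks right.* Put $R=\ell/(x_{i+1}-x_i)$. Taking $\sigma=1$ in (2.3) gives $R>p$ and $\gamma<\operatorname{Lip}(v)\,p(R-p)$. Taking $h=\ell/R$ in (2.4) gives $R(R-p)\le\ell/(2\varepsilon)$. This is a contradiction.

*Case 2: particle $i$ walks left.* Then $b_i\le0$. The key observation is that
$$G(x)-F(y)\ge W\ge G(\pm1)-F(\pm1).$$
Together with $y\le x-\delta$ and $N\ell\le2$, it gives
$$B(y)\le2x-2\delta+\alpha\big(2G(x)-G(-1)-G(1)\big)\le b_i+\tilde\alpha\ell+4|\alpha-\tilde\alpha|-2\delta<0.$$
So the continuum crowd at $y$ also walks left, and we may take $\sigma=-1$.

Put $R=\ell/(x_i-x_{i-1})$. Then (2.3) gives $R<p$ and $\gamma<\operatorname{Lip}(v)\,p(p-R)$. By (2.4),
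$$ph-\frac{h^2}{2\varepsilon}\le\ell\qquad\text{for }0<h\le x_i-x_{i-1}.$$
If $R\le p/2$, take $h=2\ell/p$ to get $p^2\le2\ell/\varepsilon$. If $R>p/2$, take $h=\ell/R$ to get $p(p-R)\le\ell/\varepsilon$. Both are contradictions, and the claim follows.

Hence
$$d(t)\le d(0)+\delta+\frac\varepsilon2+\frac{2\operatorname{Lip}(v)\ell t}{\varepsilon}.$$
Optimize in $\varepsilon$ and $\delta$.

The argument does not depend on the convention at $b_i=0$, so it also applies after the reflection $x\mapsto-x$. This turns $\sup(G-F)$ into $\sup(F-G)$ plus the constant difference of the masses. The same estimate therefore holds for $\sup(F-G)$. ∎

*Proof of Theorem 1.* Part 3 is Proposition 2.2 with equal data and slopes. For part 1, compare both $F$ and $\tilde F$ with the particles built from $(\tilde\rho(0),\tilde\alpha)$, and let $\ell\to0$. If $\tilde\rho(0)=0$, exchange the two solutions; if both data vanish, there is nothing to prove.

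For part 2, we have $|B-\tilde B|\le C\delta_0$, $B_x\ge2$ and $|B_t|\le C$. Hence $|\xi-\tilde\xi|\le C\delta_0$, and both curves are $C$-Lipschitz.

Let $I\subset(-1,1)$ be an interval at distance at least $|I|$ from both turning points at time $t$. On $I$, each density agrees with a left- or right-going solution started at time $t-\min(t,|I|/C)$. By Oleinik's estimate, its variation on $I$ is at most $C(1+1/t)$. Integration by parts gives
$$\int_I(\rho-\tilde\rho)^2=\int_I(\rho-\tilde\rho)\,(F-\tilde F)_x\le C(1+1/t)\,\delta_0.$$
Apply Cauchy–Schwarz and sum over dyadic intervals approaching the turning points. The interval between them contributes at most $\min(2,C\delta_0)$. ∎

## 3. Tools for non-affine costs

Fix $a<1$ such that $c$ is not affine on $[0,a]$. Put $\nu=v(a)>0$ and $V=\max|f'|\ge\nu$.

A *flow* is a pair $(\rho,\xi)$ on a time interval that satisfies (1.3), but not necessarily (1.2). We require that $\xi$ is Lipschitz, $\rho$ is continuous in $L^1$, $0\le\rho\le a$, and $\rho(t)$ has compact support. Its *imbalance* is
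$$H=2\xi+E[\rho\mathbf 1_{x<\xi}]-E[\rho\mathbf 1_{x>\xi}],\qquad E[u]=\int(c(u)-1)\,dx.$$
In a corridor $(-X,X)$ containing $\xi$ and the crowd, the balance of costs is exactly $H=0$.

We will construct different flows with the same initial density and the same imbalance. Lemma 3.3 will then cancel that imbalance by adding remote crowds.

### Piecewise regular flows

Our flows consist of locally Lipschitz solutions, admissible shocks, and jumps along $\xi$. At the last kind of jump, (1.3) requires only the Rankine–Hugoniot condition [5] for the traces:

$$f(\rho^-)+f(\rho^+)=\dot\xi\,(\rho^+-\rho^-).\tag{3.1}$$

To check this, put $A^\pm(u)=\pm f(u)-\dot\xi u$ and $j=A^+(\rho^+)=A^-(\rho^-)$. We need
$$\operatorname{sgn}(\rho^+-k)(j-A^+(k))-\operatorname{sgn}(\rho^--k)(j-A^-(k))\le2f(k).$$
If the two signs agree, the left side is $\pm2f(k)$. If $\rho^-<k<\rho^+$, the inequality reads $A^+(\rho^+)\le A^+(k)$. This holds because $\dot\xi\ge v(\rho^+)$ and $v$ decreases. The remaining case is its mirror image.

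Let $q'=c'f'$ and $q(0)=0$. An admissible shock joining states $r<b$, in either direction of travel, dissipates $E$ at the rate
$$D(r,b)=f[r,b]\,(c(b)-c(r))-q(b)+q(r)\ge0.$$
Let $D^-$ and $D^+$ be the total rates on the left and right of $\xi$. Since $c(\rho)_t\pm q(\rho)_x=0$ in the regular regions,

$$H'=\dot\xi\,\big(c(\rho^-)+c(\rho^+)\big)+q(\rho^-)-q(\rho^+)-D^-+D^+.\tag{3.2}$$

If $\rho^-=r<b=\rho^+$, then $\dot\xi=S_b(r)$ and $H'=\Psi_b(r)-D^-+D^+$, where
$$\Psi_b(r)=S_b(r)(c(r)+c(b))+q(r)-q(b).$$
Differentiation gives

$$\begin{aligned}\Psi_b'(r)&=\big(S_b(r)+f'(r)\big)\Big(\frac{c(r)+c(b)}{b-r}+c'(r)\Big)>0,\\ \partial_rD(r,a)&=-\big(f'(r)-f[r,a]\big)\big(c[r,a]-c'(r)\big).\end{aligned}\tag{3.3}$$

Positivity follows from $S_b(r)\ge-f[r,b]>-f'(r)$.

### Formation of a single shock

The next fact is classical; compare [15]. We need the dependence of the time on $d$.

**Lemma 3.1.** *Let $u$ be right-going, with $0\le u_l\le u(0)\le u_r\le1$ and $u_l<u_r$. Suppose that $u(0)=u_l$ on $x<0$ and $u(0)=u_r$ on $x>d$. Then for $t>C(u_l,u_r)\,d$, the solution is a single shock from $u_l$ to $u_r$.*

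*Proof.* Put $\sigma=f[u_l,u_r]$ and
$$\gamma=\max_k\big(f(k)-\sigma k\big)-\big(f(u_l)-\sigma u_l\big)>0.$$
By comparison, $u=u_l$ on $x<\sigma t$ and $u=u_r$ on $x>\sigma t+d$.

Suppose that $u(t)$ takes a value $w\in(u_l,u_r)$ at a continuity point. The backward characteristic from that point ends in $[0,d]$, so $|f'(w)-\sigma|\le d/t$. By concavity,
$$f(w)-wf'(w)=\max_k\big(f(k)-kf'(w)\big)\ge f(u_l)-\sigma u_l+\gamma-d/t.$$
The mass between this characteristic and the ray of speed $\sigma$ from the origin is initially at most $d$. It decreases at a rate of at least $\gamma-d/t$. Thus $t\le2d/\gamma$.

At later times $u$ takes only the values $u_l,u_r$, and Oleinik's estimate excludes downward jumps. ∎

### Free continuation

The *free continuation* of a flow at time $T$ is $u^-+u^+$. Here $u^-$ is the left-going solution starting from $\rho(T)\mathbf 1_{x<\xi(T)}$, and $u^+$ is the right-going solution starting from $\rho(T)\mathbf 1_{x>\xi(T)}$.

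By comparison with a shock joining $0$ and $a$, both vanish in the *vacuum cone* $|x-\xi(T)|<\nu(t-T)$. Any Lipschitz extension of $\xi$ within this cone extends the flow. Its imbalance is $2\xi+Z$, where $Z=E[u^-]-E[u^+]$.

Below, "piecewise affine" means continuous with finitely many affine pieces.

**Lemma 3.2.** *Let $(\rho_p,\xi_p)$ be flows up to time $T$, indexed by small $p$, with $H_p(T)$ independent of $p$. Assume that:*

* *$\rho_p(T)$ is bounded in BV, and $(\rho_p(T),\xi_p(T))\to(\rho_0(T),\xi_0(T))$ in $L^1\times\mathbb R$ as $p\to0$;*
* *on some interval $(T,T+\delta)$, $Z_0'$ is constant and $Z_p'\to Z_0'$ uniformly.*

*Then, for small $p$, the free continuations admit uniformly Lipschitz turning curves with a common imbalance $h$ on $[T,\infty)$. The function $h$ is piecewise affine and eventually constant. We may require $\xi_0$ to pass through a given point $(T_1,x_1)$ of its open vacuum cone.*

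*Proof.* Choose a piecewise affine, eventually constant curve $\zeta$ through $(T,\xi_0(T))$ and $(T_1,x_1)$, with $|\zeta'|\le\nu-2\eta$ for some $\eta>0$.

The function $2\zeta+Z_0$ is bounded, Lipschitz, and affine near $T$. Interpolate it on a fine partition of a long interval, with $T_1$ as a node, and extend by a constant. This gives $h$ with
$$|h-2\zeta-Z_0|\le\eta(t-T).$$
For small $p$ we also have
$$|Z_p(t)-Z_p(T)-Z_0(t)+Z_0(T)|\le\eta(t-T).$$
This follows from the second assumption for $t\le T+\delta$, and from $L^1$ contraction afterwards.

Set $\xi_p=(h-Z_p)/2$. This matches the given value at $T$ and satisfies $|\xi_p(t)-\xi_p(T)|\le(\nu-\eta)(t-T)$. The BV bound makes $Z_p$, and hence $\xi_p$, uniformly Lipschitz. ∎

### Cancelling the imbalance

**Lemma 3.3.** *Consider a family of flows on $[0,\infty)$ with pairwise distinct densities, the same initial density, and uniformly Lipschitz turning curves. Suppose that they are free continuations after a common time $T$. Suppose also that they have the same imbalance*

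$$h(t)=h_\infty+\sum_k\beta_k(\tau_k-t)_+,\qquad\tau_k>0,\quad\sum_k\tau_k<\infty,\quad\sup_k|\beta_k|<\infty.\tag{3.4}$$

*Then there are equally many entropy solutions with one common datum $0\le\bar\rho\le a$. This datum is obtained from the given initial density by adding two remote crowds, translating and rescaling. If the sum is finite, the remote crowds can be taken initially smooth, except for finitely many admissible shocks between locally constant states.*

*Proof. Step 1: splitting a shock.* For $0<\theta\le a/2$, put $\sigma_1=f[0,\theta]>\sigma_2=f[\theta,2\theta]$. The right-going shock $0|2\theta$ has speed $(\sigma_1+\sigma_2)/2$.

Before any time $\tau$, we may replace it by two shocks $0|\theta$ and $\theta|2\theta$ which merge into it at time $\tau$. The solution changes only in a triangle, and $E$ changes by
$$-\Delta(\theta)(\tau-t)_+,\qquad\Delta(\theta)=(\sigma_1-\sigma_2)\Big(\frac{c(0)+c(2\theta)}2-c(\theta)\Big).$$
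The function $\Delta$ is continuous, $\Delta(0+)=0$, and $\Delta(a/2)>0$. Discard zero terms in (3.4) and split the others into a fixed number of equal parts. We may then assume that $|\beta_k|=\Delta(\theta_k)$.

*Step 2: the remote crowds.* Choose disjoint closed intervals of lengths $6V\tau_k$ in a bounded set. Take a compactly supported function with values in $[0,a]$ which equals $0$ on the left half of the $k$th interval and $2\theta_k$ on its right half. If there are finitely many intervals, take it smooth away from their midpoints. Let $u$ be the right-going solution with this initial value.

By finite propagation speed, we can split the $k$th shock up to time $\tau_k$, independently for each $k$. Let $u^L$ result from splitting the shocks with $\beta_k>0$, and $u^R$ from splitting those with $\beta_k<0$. Both are right-going solutions for all time, being $L^1$ limits of solutions with finitely many modifications. They satisfy
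$$E[u^L]-E[u^R]=h_\infty-h.$$
Place $u^R$ far to the right, and the mirror image of $u^L$ far to the left. While they stay apart from the given flows, the total imbalance is $h_\infty$. A translation makes it zero.

*Step 3: the corridor.* Let $\bar E$ be $c'(a)$ times the total mass. It bounds $E$ and does not depend on the placement. In particular $|\xi|\le\bar E/2$. At time $T_1=T+2\bar E/\nu$, each vacuum cone contains $[-\bar E,\bar E]$.

Place the remote crowds so far away that, up to time $T_1$, they meet neither the given flows nor this interval. Choose a corridor $(-X,X)$ containing everything up to time $T_1$.

After $T_1$, continue the whole configuration freely, and define $\xi$ by
$$2\xi=\int_0^X(c(\rho)-1)\,dx-\int_{-X}^0(c(\rho)-1)\,dx.$$
This curve stays in $[-\bar E,\bar E]$, which remains empty, so the costs balance. It is Lipschitz because $\rho(T_1)\in BV$ by Oleinik's estimate. Finally, divide $t$ and $x$ by $X$. ∎

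## 4. Proof of Theorem 2

The turning curve will sweep through a row of $N$ groups. Each group amplifies a displacement of the curve by a factor $\mu>1$. The disturbed crowd then settles in a time of order $N$. Since $\mu^N$ grows faster than $N$, repeating this cycle on geometric time scales produces an expanding return map.

Constants $C$ and $O(\cdot)$ depend only on $v,c,a$.

### Two regimes for the turning curve

*Slow regime.* Put $r_0=a/2$ and define
$$s_1=S_a(r_0),\qquad2s_0=\Psi_a(r_0)-D(0,a).$$
The curve moves with speed $s_0$ in vacuum until it reaches a right-going shock $0|a$. It then moves with speed $s_1$, with traces $(r_0,a)$. The shock disappears, so by (3.2) the value of $H'$ does not change at the crossing.

Clearly $s_1>\nu$. Since $\Psi_a(0)=2\nu+D(0,a)$, (3.3) gives $s_0>\nu$. We claim that

$$\mu:=c(a)\,\frac{s_1-\nu}{s_0-\nu}>1.\tag{4.1}$$

Indeed, $r_0(s_1+v(r_0))=a(s_1-\nu)$ and $q(r_0)=v(r_0)(c(r_0)-1)-D(0,r_0)$. Hence
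$$2(s_0-\nu)=(s_1-\nu)\big(1+c(a)+a\,c[0,r_0]\big)-D(0,r_0)<2c(a)(s_1-\nu).$$
The inequality uses $c[0,r_0]<c[0,a]$, which holds because $c$ is convex and not affine on $[0,a]$.

*Fast regime.* Let $L$ be large. For a right trace $b\in[0,a]$, define the left trace $r=r_L(b)$ and speed $s=s_L(b)$ by

$$s(b-r)=f(r)+f(b),\qquad s(c(r)+c(b))+q(r)-q(b)=L.\tag{4.2}$$

To solve this, divide by $L$ and use the unknowns $(r,s/L)$. At $1/L=0$ there is the nondegenerate solution $(b,1/(2c(b)))$. Extend $v,c$ slightly below $0$ and apply the implicit function theorem, uniformly in $b$. It gives $C^1$ functions with
$$r_L(b)=b+O(1/L),\qquad|r_L'|\le C,\qquad L/C\le s_L\le L.$$
The first equation in (4.2) reads $r(s+v(r))=b(s-v(b))$, so $0\le r_L(b)\le b$. For large $L$ we also have $r_L(a)>r_0$.

### The initial density and the rest states

Put $\lambda=10V$ and $\Lambda=AN$. We will choose a constant $A\ge30$ first, and then the integer $N$. Let
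$$J=\bigcup_{j=1}^N[(2j-1)\lambda,\,2j\lambda].$$
Let $\rho_{\rm in}=a$ on $[-\Lambda\lambda,\Lambda\lambda]\setminus\bigcup_{n\le0}\Lambda^nJ$, and $\rho_{\rm in}=0$ elsewhere. The pedestrian starting at $z>0$ has the mass label $m(z)=\int_0^z\rho_{\rm in}$.

The point $z_*=(2N+1)\lambda/\Lambda\le V$ lies strictly between $\Lambda^{-1}J$ and $J$. For an integer $n\le1$ and small $p$, put $z=\Lambda^n(z_*+p)$. The *rest state* $\mathcal R_n(p)$ has as its density the sum, at time $\Lambda^n$, of:

* the left-going solution with initial value $a\mathbf 1_{[-\Lambda\lambda,\,m(z)/a]}$;
* the right-going solution with initial value $\rho_{\rm in}\mathbf 1_{x>z}$.

Its turning point is
$$\xi=\Lambda^n\big(z_*-(c(a)-1)p\big).$$
This point lies in the vacuum between the shocks at $m(z)/a-\nu\Lambda^n$ and $z+\nu\Lambda^n$. The parameter $p$ shifts both shocks by $\Lambda^np$. Our choice of $\xi$ therefore makes the imbalance of $\mathcal R_n(p)$ independent of $p$.

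**Lemma 4.1.** *For suitable $A,N$, there are $\bar p>0$ and a continuous map $\Phi:[-\bar p,\bar p]\to\mathbb R$ whose image contains $[-\bar p,\bar p]$, with the following property.*

*For $|p|\le\bar p$ there is a flow on $[1,\infty)$ which equals $\mathcal R_0(p)$ at time $1$ and $\mathcal R_1(\Phi(p))$ at time $\Lambda$. These flows have uniformly Lipschitz turning curves and are free after a common time $T<2$. They have a common imbalance, which is piecewise affine and eventually constant.*

*Proof. Step 1: the turning curve.* To the right of $\xi$, use the right-going solution $U$ with initial value $\rho_{\rm in}\mathbf 1_{x>z_*+p}$. For $1\le t\le2$, it consists of non-interacting rarefactions and $N+1$ shocks $0|a$. The shocks are at
$$z_*+p+\nu t\qquad\text{and}\qquad2j\lambda+\nu t\quad(1\le j\le N).$$
Only the first shock depends on $p$. Away from the shocks, $|U_t|+|U_x|\le C$.

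Fix a small $\eta>0$. For $p=0$, move $\xi$ in the fast regime, $\dot\xi=s_L(U(t,\xi))$, until it is at distance $\eta$ behind the first shock. Then use the slow regime for a time $2\eta/(s_0-\nu)$, so that the crossing occurs halfway through. Repeat this for each shock. After the last slow phase, use the fast regime until the time $T$ at which $\xi(T)=\Lambda z_*+\nu T$.

We have $T-1\le CN(\eta+1/L)$. Once $N$ is fixed, we can make this as small as we wish.

For small $p$, use the same regimes with the same switching times. Each slow phase still starts in vacuum, contains one crossing, and ends in the state $a$.

*Step 2: the density on the left.* Let $r(\tau)$ be the left trace prescribed at time $\tau$. It is piecewise Lipschitz. Its only jumps are upward, from $0$ to $r_0$ and from $r_0$ to $r_L(a)$.

Assign the value $r(\tau)$ to the characteristic
$$x=\xi(\tau)-f'(r(\tau))(t-\tau),\qquad\tau\le t\le T,$$
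and insert a centred left-going rarefaction at each jump. Between jumps,
$$\partial_\tau x\ge\dot\xi+f'(r)-C|\dot r|(T-1).$$
In slow phases, $\dot r=0$ and $\dot\xi+f'(r)>0$. In fast phases, $|\dot r|\le CL$ and $\dot\xi\ge L/C$. So $\partial_\tau x$ has a positive lower bound if $L$ is large and $T-1$ is small, and the characteristics do not cross.

The first characteristic carries the value $0$. It starts at distance at least $\nu/2$ from the left crowd and does not reach that crowd by time $T$. We leave the left crowd to evolve undisturbed.

This defines a flow on $[1,T]$ with no new shocks away from $\xi$. By (3.2), $H'$ is constant in each phase and independent of $p$.

*Step 3: amplification.* Let $e=\xi_p-\xi_0$. It is constant while both curves are in the same constant state and regime. Initially $e=-(c(a)-1)p$.

In a slow phase whose shock is displaced by $d$, the incoming and outgoing values satisfy
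$$e_{\rm out}-d=\frac{s_1-\nu}{s_0-\nu}\,(e_{\rm in}-d)=\frac{\mu}{c(a)}(e_{\rm in}-d).$$
The first slow phase has $d=p$, so it ends with $e=-(\mu-1)p$. All later ones have $d=0$.

Consider a fast phase between two shocks. There $U$ is Lipschitz, so there is a potential $\phi$ with $\phi_x=c(U)\ge1$ and $\phi_t=-q(U)$. Put $y_p(t)=\phi(t,\xi_p(t))$. By (4.2),
$$2\dot y_p=L+(f(r)+f(b))\,c[r,b]-q(r)-q(b),\qquad b=U(t,\xi_p),\quad r=r_L(b).$$
The right side is Lipschitz in $b$, uniformly in $L$. Hence $|\dot y_p-\dot y_0|\le C|y_p-y_0|$.

At the start of this phase $y_p-y_0=c(a)e$, and at its end $y_p-y_0=e$. By Gronwall's inequality in both time directions, a phase of duration $\tau$ multiplies $e$ by $c(a)\exp(O(\tau))$. Combining all phases,
$$e(T)=-(\mu-1)\mu^N\exp(O(T-1))\,p.$$

Define $\Phi(p)=e(T)/\Lambda$. This map is continuous. Given $A$, choose $N$ with $(\mu-1)\mu^N>2AN$. Then choose $\eta,L$ so that the exponential is at least $1/2$. For every small $\bar p$ we obtain $\Phi(\bar p)\le-\bar p$ and $\Phi(-\bar p)\ge\bar p$.

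*Step 4: return to rest.* Continue freely at time $T$. This creates shocks $r_L(a)|0$ and $0|a$. All shocks lie between locally constant states, and elsewhere the profiles are uniformly Lipschitz for small $p$. For a uniform short time, $Z_p'$ is therefore a constant independent of $p$. The profiles at time $T$ depend continuously on $p$ in $L^1$.

Apply Lemma 3.2, requiring $\xi_0(\Lambda)=\Lambda z_*$. This point is in the cone because $\nu T<\nu(\Lambda-T)$.

The right crowd is now the right-going solution with initial value $\rho_{\rm in}\mathbf 1_{x>z'}$, where $z'=\Lambda(z_*+\Phi(p))$.

At time $T$, the left crowd passes from $a$ to $0$ within $[-2V,\Lambda z_*+3V]$. This interval has length at most $4N\lambda$. By the mirror image of Lemma 3.1, the transition becomes a single shock before time $\Lambda=AN$, provided that
$$A>2+4\lambda\,C(0,a).$$
This condition does not involve $N$. The outer rarefactions remain in $|x|\ge9V\Lambda$ and do not interfere. Conservation of mass places the shock at $m(z')/a-\nu t$.

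Thus the density at time $\Lambda$ is that of $\mathcal R_1(\Phi(p))$. The equality $H_p(\Lambda)=H_0(\Lambda)$ forces the turning point to agree as well. ∎

### Conclusion of the proof

Take any $p_0\in[-\bar p,\bar p]$. Choose successively $p_{-1},p_{-2},\ldots\in[-\bar p,\bar p]$ with $\Phi(p_n)=p_{n+1}$. For $t\ge1$, use the flow of Lemma 4.1 with parameter $p_0$.

For $n<0$ and $\Lambda^n\le t\le\Lambda^{n+1}$, proceed as follows:

* In $|x|\le5V\Lambda^{n+1}$, use the flow with parameter $p_n$, with space and time scaled by $\Lambda^n$.
* Outside this region, use the undisturbed outward-going Riemann waves of $\rho_{\rm in}$. They have not yet interacted.

Both pieces equal $a$ near their common boundary. Since $m(\Lambda^nz)=\Lambda^nm(z)$ for $0\le z\le\Lambda\lambda$, the result leads from $\mathcal R_n(p_n)$ to $\mathcal R_{n+1}(p_{n+1})$.

These pieces form a flow for $t>0$, with a Lipschitz constant for $\xi$ independent of all choices. The density is undisturbed for $|x|>5V\Lambda t$. Hence $\rho(t)\to\rho_{\rm in}$ in $L^1$ as $t\to0$. Different values of $p_0$ give different densities at time $1$.

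The imbalance $h$ is independent of the sequence $(p_n)$. On the $n$th time interval there are $|n|N$ undisturbed outer shocks, so
$$h'(\Lambda^nt)=h'(t)+|n|N\,D(0,a),\qquad1<t<\Lambda.$$
The jumps of $h'$ are therefore bounded, and their times have a finite sum. Since $h$ is eventually constant, it has the form (3.4). Lemma 3.3 proves Theorem 2. ∎

## 5. Proof of Theorem 3

Here the mechanism is a delayed feedback. A state emitted by the turning curve later reaches a strong shock. It changes the dissipation there, and this in turn changes the emitted state.

Write $r_*$ for the number $r$ in (1.4). That condition implies that $c$ is not affine on $[0,a]$. By (3.3), it says that

$$-\partial_rD(r_*,a)>\Psi_b'(r_*)>0.\tag{5.1}$$

**Lemma 5.1.** *There is $T>0$ such that, for all small $p\ge0$, equation (1.1) has a solution on $[0,T]$ satisfying (1.3) with the following structure.*

*There are Lipschitz curves $\sigma_p<\xi_p$ starting at the origin. The density is $a$ to the left of $\sigma_p$ and $b$ to the right of $\xi_p$. Between them it is $C^1$, with $|\rho_p-r_*|+t|\partial_x\rho_p|\le Cp$. Moreover,*

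$$\Psi_b\big(\rho_p(t,\xi_p-)\big)-D\big(\rho_p(t,\sigma_p+),a\big)=\Psi_b(r_*)-D(r_*,a).\tag{5.2}$$

*The densities are pairwise distinct, and $(\sigma_p,\xi_p)\to(\sigma_0,\xi_0)$ uniformly as $p\to0$.*

*Proof. Step 1: the emitted states.* By (5.1), the equation
$$\Psi_b(r)-D(\Theta(r),a)=\Psi_b(r_*)-D(r_*,a)$$
defines a $C^1$ map $\Theta$ near $r_*$, with $\Theta(r_*)=r_*$ and $|\Theta'|\le\kappa<1$.

Fix $\chi\in C_c^\infty(0,\frac12)$ with $\chi\ge0$ and $\max\chi=1$. Define $r(\theta)$ on $(-\infty,1]$ by
$$r(\theta)=r_*+p\chi(\theta)\quad\text{on }[0,1],\qquad r(\theta-1)=\Theta(r(\theta)).$$
Then $r\in C^1$ and $|r-r_*|+|r'|\le Cp\,\kappa^{|\theta|}$.

The corresponding speeds of the characteristic, the shock and the turning curve are
$$k(\theta)=-f'(r(\theta)),\qquad w(\theta)=-f[r(\theta),a],\qquad s(\theta)=S_b(r(\theta)).$$
They satisfy $k<w<s$, with gaps bounded below for small $p$.

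*Step 2: the emission times.* We want the state $r(\theta)$ to leave $\xi$ at time $t(\theta)$ and reach the shock at time $t(\theta+1)$. For this purpose we solve the linear equation

$$(w-k)\,t'(\theta+1)=(s-k)\,t'(\theta)+k'\,\big(t(\theta+1)-t(\theta)\big),\qquad\theta\le0,\tag{5.3}$$

with coefficients evaluated at $\theta$.

Let $Q>1$ be the value of $(s-k)/(w-k)$ at $r_*$, and write $t'(\theta)=Q^\theta g(\theta)$. Then (5.3) becomes $g(\theta+1)=g(\theta)+\mathcal Eg(\theta)$, where
$$\mathcal Eg(\theta)=\Big(\frac{s-k}{Q(w-k)}-1\Big)g(\theta)+\frac{k'}{w-k}\int_0^1Q^{u-1}g(\theta+u)\,du.$$
We have $|\mathcal Eg(\theta)|\le Cp\,\kappa^{|\theta|}\|g\|_\infty$. For small $p$, the contraction principle in $C_b((-\infty,1])$ gives a solution $g=1+O(p)$ of
$$g(\theta)=1+\sum_{j\ge1}\mathcal Eg(\theta-j).$$
Thus $t(\theta)=\int_{-\infty}^\theta Q^ug(u)\,du$ is increasing and solves (5.3).

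*Step 3: the solution.* Define $\xi,\sigma$ by
$$\xi(0)=\sigma(0)=0,\qquad\dot\xi(t(\theta))=s(\theta),\qquad\dot\sigma(t(\theta+1))=w(\theta).$$
Integrating (5.3) from $-\infty$ gives
$$\sigma(t(\theta+1))=\xi(t(\theta))+k(\theta)\big(t(\theta+1)-t(\theta)\big).$$

At a time $\tau=t(\theta_0)$, consider the characteristic positions
$$x(\theta)=\xi(t(\theta))+k(\theta)(\tau-t(\theta)),\qquad\theta_0-1\le\theta\le\theta_0.$$
For small $p$,
$$x'(\theta)=(s-k)\,t'(\theta)+k'\,(\tau-t(\theta))\ge\tau/C.$$
They therefore cover $[\sigma(\tau),\xi(\tau)]$ exactly once. Set $\rho(\tau,x(\theta))=r(\theta)$.

This is a classical left-going solution with the stated bounds. The curve $\sigma$ is an admissible shock, and (3.1) holds along $\xi$. The two traces in (5.2) are $r(\theta_0)$ and $r(\theta_0-1)$, so (5.2) follows from the definition of $\Theta$.

Take $T=Q^{3/4}/\log Q$. For small $p$ we have $t(1/2)<T<t(1)$. The maximum of the left trace at $\xi$ over $(0,T)$ is $r_*+p$, so the densities are distinct. The speeds of both curves are within $O(p)$ of those for $p=0$. ∎

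### Reaching this configuration

Take an initial density that rises smoothly and monotonically from $0$ to $a$ far to the left, equals $a$ up to $x=0$, and vanishes for $x>0$. The rising part is a smooth left-going rarefaction. It dissipates nothing, and we place it too far away to meet the following construction.

1. For $0\le t\le1$, let $\xi(t)=1-(1+\nu)t$. It moves in vacuum and reaches the shock $a|0$ at time $1$.
2. For $1\le t\le2$, give $\xi$ the traces $(a,b)$ and the speed $-(f(a)+f(b))/(a-b)$ required by (3.1). On its right, put the constant state $b$, followed by the right-going rarefaction from $b$ to $0$ centred at $(1,-\nu)$. This fits because $f'(b)>f[b,a]>\dot\xi$.
3. At $(2,\xi(2))$ insert the solutions of Lemma 5.1, rescaled so that they stay within the surrounding constant states.

By (3.2) and (5.2), $H'$ is constant in each stage and independent of $p$.

Continue freely at the end of the third stage. By the $C^1$ bound in Lemma 5.1, for a uniform short time there are exactly three shocks. Their states are within $O(p)$ of $a|r_*$, $r_*|0$ and $0|b$. Hence $Z_0'$ is constant and $Z_p'=Z_0'+O(p)$ there, and Lemma 3.2 applies.

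The common imbalance has the form (3.4) with finitely many terms. Lemma 3.3 now gives a continuum of global entropy solutions, all BV-regular.

### Smoothing the datum

These solutions coincide on an initial time interval, during which $\xi$ stays at a positive distance from the crowd. Their datum is compactly supported in $(-1,1)$. It is smooth except for finitely many admissible shocks between locally constant states.

Replace each jump by a monotone $C^\infty$ transition of width $d$ with the same mass. By Lemma 3.1 and finite propagation speed, for small $d$ each transition becomes exactly the original shock by time $Cd$.

The density therefore changes only for $t\le Cd$, and only within distance $O(d)$ of the shocks. On this time interval, redefine $\xi$ by (1.2). It remains Lipschitz and moves by $O(d)$, so it stays in vacuum. After time $Cd$ nothing has changed.

We obtain a continuum of BV-regular entropy solutions with the same datum in $C_c^\infty(-1,1)$. ∎
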